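\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\CC}{{\cal C}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CG}{{\cal G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}

\begin{document}

\begin{center}
{\LARGE EXISTENCE OF STRONG CONNECTIONS IN\\[4pt] BRAIDED GROUP GAUGE THEORY}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We give a criterion for a braided principal bundle to have a strong connection, and a formula for all such connections. The bundle need not be trivial and the antipode need not be invertible. In a semisimple braided category, every right faithfully flat bundle has a strong connection. For vector spaces this removes the bijective antipode from a theorem of Schauenburg and Schneider. The side cannot be changed: we construct a left faithfully flat Hopf--Galois extension with no strong connection. We also give a flat bundle which has connections but no strong one.
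\end{quote}

\section{Introduction}

In the gauge theory of Brzezi\'nski and Majid \cite{BM,Ma}, the structure group is a Hopf algebra $B$ in a braided category, the total space is a $B$-comodule algebra $P$, and the base is its invariant subalgebra $M$. The connections which act on sections of associated bundles are the strong ones. The main result about them, \cite[Proposition~3.3]{Ma}, concerns trivial bundles. These have a unital colinear morphism $\Phi:B\to P$ (axiom (T2) of \cite{Ma}) with a convolution inverse (axiom (T3)), and their strong connections are then
\begin{equation}\label{triv}
\omega=\Phi^{-1}*d\Phi+\Phi^{-1}*A*\Phi,\qquad A:B\to\Omega^1M,\quad A\circ\eta=0 .
\end{equation}
This leaves open which other bundles have a strong connection.

Much has been learned since in the unbraided case. Strong connections, introduced by Hajac \cite{Haj}, were identified in \cite{DGH} with equivariant splittings of the product $M\tens P\to P$, and shown there to force left faithful flatness. Building on Schneider's theorem \cite{Schn}, Schauenburg and Schneider proved that over a field every faithfully flat Hopf--Galois extension has a strong connection, provided the antipode is bijective \cite[Theorem~5.6]{SS}. There are related results for coalgebra bundles with bijective entwining \cite{BH,BB} and for Hopf algebroids with bijective antipode \cite{ABM}. Galois theory in braided categories is developed in \cite{SchB}, and the recent work \cite{HS} treats cleft extensions for Hopf algebroids. As far as we know, the existence theorem was not available in braided categories, nor for a general antipode even over a field.

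In this paper we remove both restrictions. Theorem~\ref{main} works in any Abelian braided category with exact tensor product. It replaces (T3) by a lifting condition, and (\ref{triv}) by a formula for all strong connections on a bundle which may be non-trivial. When the category is semisimple, as for vector spaces and anyonic vector spaces, Theorem~\ref{flat} gives for every principal bundle
\[
\begin{array}{c}\mbox{right faithfully}\\ \mbox{flat}\end{array}\Rightarrow
\begin{array}{c}\mbox{has a strong}\\ \mbox{connection}\end{array}\Leftrightarrow
\begin{array}{c}\mbox{left flat}\\ \mbox{with (T2)}\end{array}\Rightarrow
\begin{array}{c}\mbox{left faithfully}\\ \mbox{flat.}\end{array}
\]
All four conditions are equivalent if the antipode is invertible. One would like them to be equivalent always, and also equivalent to the existence of any connection. We show that each of these further statements is false, already for vector spaces. Section~4 treats the first arrow and general connections. Section~5 treats the last arrow, which takes the most work.

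\subsection*{Preliminaries}

Throughout, $\CC$ is an Abelian braided category with braiding $\Psi$, whose tensor product is additive and exact in each variable. We fix a braided group $B$ in $\CC$, with antipode $S$; see \cite{MaB} for the basic theory. Right $B$-comodules, with coactions $\rho$, form a monoidal category. Objects $Z$ of $\CC$ are viewed as trivial comodules, and $|X|$ is the object underlying a comodule $X$. Thus invariants obey $(Z\tens X)^B=Z\tens X^B$. Unless we say otherwise, $B$ coacts on itself by $\Delta$.

In Sections~1--3, formulae in Sweedler notation abbreviate composites of morphisms with no braid crossings. For example,
\[
\theta_X:X\tens B\to |X|\tens B,\qquad x\tens h\mapsto x_0\tens x_1h
\]
is an isomorphism of comodules, with inverse $x\tens h\mapsto x_0\tens(Sx_1)h$.

Let $P$ be a comodule algebra and $M=P^B$. We write $\CH$ for the category of Hopf modules, i.e.\ right $P$-modules in the category of comodules. If $N\in\CH$ and $X$ is a comodule, then $X\tens N\in\CH$. The action of $P$ gives natural morphisms in $\CH$,
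\[
\kappa_N:N^B\tens P\to N,\qquad \bar\kappa_N:N^B\tens_MP\to N .
\]
The forgetful functor from $\CH$ to right $P$-modules has a right adjoint $R(Y)=Y\tens B$. Here $B$ coacts by $\id\tens\Delta$, and $P$ acts through $\rho$ and the braided tensor product algebra structure of $P\tens B$. We have $R(Y)^B=Y$. The morphisms $\tilde\chi=\kappa_{R(P)}$ and $\chi=\bar\kappa_{R(P)}$ are the Galois maps $p\tens p'\mapsto pp'_0\tens p'_1$ of \cite{Ma}.

We call $P$ a {\em principal bundle} if $\chi$ is invertible. Flatness is part of the definition in \cite{Ma}, but we shall always state it separately. We say that $P$ is {\em left (faithfully) flat} if $(\ )\tens_MP$ is exact (and faithful) on right $M$-modules in $\CC$. {\em Right (faithfully) flat} refers in the same way to $P\tens_M(\ )$. The next lemma is standard.

\begin{lemma}\label{counit}
Let $P$ be a principal bundle. Then $\bar\kappa_N$ is invertible for $N=X\tens R(Y)$, where $X$ is a comodule and $Y$ a right $P$-module. If $P$ is left flat, then $\bar\kappa_N$ is invertible for all $N\in\CH$.
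\end{lemma}
\begin{proof}
We have $\bar\kappa_{R(Y)}=\id_Y\tens_P\chi$, which is invertible. The morphism $X\tens R(Y)\to R(X\tens Y)$ adjoint to $\id\tens\id\tens\eps$ is $\theta_{X\tens Y}$, hence an isomorphism in $\CH$. This proves the first claim. If $P$ is left flat, the source and target of $\bar\kappa_N$ are left exact in $N$, and every $N$ is the equaliser of a pair of morphisms $R(N)\to R(R(N))$.
\end{proof}

Finally, let $\Omega^1P$ be the kernel of the product $P\tens P\to P$, with $dp=1\tens p-p\tens1$. A {\em connection} is a morphism $\omega:B\to\Omega^1P$ which is colinear for the adjoint coaction $\Ad$ and obeys $\omega\circ\eta=0$ and $\tilde\chi\circ\omega=\eta_P\tens(\id-\eta\circ\eps)$. By \cite[Proposition~2.1]{Ma}, connections on a principal bundle correspond to left $P$-linear colinear idempotents $\Pi$ on $\Omega^1P$ which vanish on $P(\Omega^1M)P$ and obey $\tilde\chi\circ\Pi=\tilde\chi$. The correspondence is $\Pi(dp)=p_0\,\omega(p_1)$ and does not use flatness. A connection is {\em strong} if $(\id-\Pi)\circ d$ factors through $(\Omega^1M)P$.

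\section{Strong Connections on General Braided Principal Bundles}

We first put strong connections into the form found for vector spaces in \cite{DGH}.

\begin{lemma}\label{split}
Strong connections on a principal bundle are in 1-1 correspondence with unital, left $M$-linear, colinear sections $s:P\to M\tens P$ of the product, via $s(p)=p\tens1+p_0\,\omega(p_1)$.
\end{lemma}
\begin{proof}
The projection $\pi:P\tens P\to P\tens_MP$ has kernel $P(\Omega^1M)P$. We extend $\Pi$ by the identity on the first summand of $P\tens P=(P\tens1)\oplus\Omega^1P$. Connections then correspond to left $P$-linear colinear endomorphisms $\bar\Pi$ of $P\tens P$ which fix $P\tens1$, kill $\ker\pi$ and obey $\pi\circ\bar\Pi=\pi$. (Such a $\bar\Pi$ is automatically idempotent and preserves $\Omega^1P$.) These are the morphisms $\bar\Pi(p\tens p')=p\,s(p')$, where $s:P\to P\tens P$ is unital, left $M$-linear and colinear with $\pi s(p)=1\tens_Mp$.

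Now $(\id-\Pi)dp=1\tens p-s(p)$, and $(\Omega^1M)P$ is the kernel of the product $M\tens P\to P$. So the connection is strong exactly when $s$ factors through $M\tens P$. In that case $\pi s(p)=1\tens_Mp$ says that $s$ is a section of the product.
\end{proof}

The idea is now to work with the Hopf module $B\tens P$ in place of $R(P)$. We put
\[
P^\sharp=(B\tens P)^B,\qquad \chi^\sharp=\kappa_{B\tens P}:P^\sharp\tens P\to B\tens P .
\]
The object $P^\sharp$ is modelled on the inverse of a bi-Galois object \cite{SchS}. We consider the following data:

\medskip
(T2) A {\em total integral}, i.e.\ a colinear morphism $\Phi:B\to P$ with $\Phi\circ\eta=\eta_P$.

(L) A {\em lift}, i.e.\ a morphism $\lambda:B\to P^\sharp\tens P$ in $\CC$ with $\chi^\sharp\lambda(h)=h\tens1$ and $\lambda(1)=(1\tens1)\tens1$.
\medskip

\noindent No equivariance is asked of $\lambda$. Its normalisation can always be arranged, since $B$ is the direct sum of the unit object and $\ker\eps$. So a lift exists whenever $\chi^\sharp$ has a section in $\CC$.

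\begin{lemma}\label{inv}
If $S$ is invertible, then $B\tens P\cong R(P)$ in $\CH$. Hence $P^\sharp\cong P$ as right $M$-modules, and $\chi^\sharp$ is identified with $\tilde\chi$.
\end{lemma}
\begin{proof}
Put $m'=\cdot\circ\Psi_{B,B}^{-1}$, an associative product on $B$. The morphism $B\tens P\to R(P)$ adjoint to $\eps\tens\id$ is
\[
(\id\tens\cdot)(\Psi_{B,P}\tens\id)(\id\tens\rho)=(\id\tens m')(\rho\tens\id)\Psi_{B,P}.
\]
Since $S\circ m'=\cdot\circ(S\tens S)$, the morphism $S^{-1}$ is convolution inverse to $\id$ for the product $m'$. So $(\id\tens m')(\rho\tens\id)$ has inverse $(\id\tens m')(\id\tens S^{-1}\tens\id)(\rho\tens\id)$.
\end{proof}

Given $\Phi$ and $\lambda$, we define for each $N\in\CH$
\begin{align*}
r_N&:|N|\tens B\to N, & r_N(n\tens h)&=n_0\,\Phi((Sn_1)h),\\
q_N&:|N|\tens B\tens P\to N, & q_N(n\tens h\tens p)&=r_N(n\tens h)\,p,\\
t_N&:N\to N^B\tens P, & t_N&=(q_N^B\tens\id)(\id\tens\lambda)\rho,\\
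\sigma_N&:N\to N^B\tens P, & \sigma_N&=r_{N^B\tens P}\,(t_N\tens\id)\rho .
\end{align*}
The morphism $r_N$ is Doi's retraction \cite{Doi}. It is colinear, being the composite of $\theta_N^{-1}$, $\id\tens\Phi$ and the action, and it obeys $r_N\circ\rho=\id$. So $q_N$ is a morphism in $\CH$, and it restricts on invariants to the morphism $q_N^B:|N|\tens P^\sharp\to N^B$ used above. We write $s_{\Phi,\lambda}=\sigma_P$.

\begin{theorem}\label{main}
For any $B$-comodule algebra $P$, the following are equivalent.

(i) $P$ is a principal bundle with a strong connection, and the inclusion $M\to P$ has a retraction in $\CC$.

(ii) $P$ has a total integral and a lift.

\noindent In this case $P$ is left faithfully flat and $P^\sharp$ is faithfully flat as a right $M$-module. For any fixed total integral $\Phi$, the strong connections on $P$ are exactly the $s_{\Phi,\lambda}$, where $\lambda$ runs over all lifts.
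\end{theorem}
\begin{proof}
Assume (ii). The morphisms $r,q,t,\sigma$ are natural in $N\in\CH$, and their values on $Z\tens N$, for $Z$ in $\CC$, are $\id_Z$ tensored with their values on $N$. By naturality of $\kappa$,
\[
\kappa_Nt_N=q_N(\id\tens\chi^\sharp\lambda)\rho=r_N\rho=\id .
\]
The morphism $\sigma_N$ is colinear, because $(t_N\tens\id)\rho$ and $r$ are. Since $\kappa_N$ lies in $\CH$, naturality of $r$ gives
\[
\kappa_N\sigma_N=r_N(\kappa_Nt_N\tens\id)\rho=\id .
\]
So $s=\sigma_P$ is a colinear section of the product, and it is unital because $\Phi$ and $\lambda$ are. Naturality of $\sigma$ along $\kappa_N:N^B\tens P\to N$ reads
\[
\sigma_N\kappa_N=(\cdot\tens\id)(\id_{N^B}\tens s).
\]
For $N=P$ this says that $s$ is left $M$-linear. For general $N$, the right hand side followed by the projection to $N^B\tens_MP$ is just that projection. Hence $\sigma_N$ induces an inverse to $\bar\kappa_N$. Taking $N=R(P)$ shows that $P$ is a principal bundle, and $s$ is a strong connection by Lemma~\ref{split}. The morphism $p\mapsto r_P(p\tens1)$ is a left $M$-linear retraction $P\to M$. This proves (i).

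For a right $M$-module $Y$, the section $s$ makes $Y\tens_MP$ a natural retract of $Y\tens P$, and the retraction makes $Y$ a retract of $Y\tens_MP$. So $P$ is left faithfully flat. Next, $h\tens p\mapsto\sigma_{B\tens P}(h\tens1)\,p$ is a section of $\chi^\sharp$ in $\CH$, and $h\tens p\mapsto\Phi(h)p$ is a retraction of $\eta\tens\id:P\to B\tens P$ in $\CH$. Taking invariants, $P^\sharp$ is a retract of $P^\sharp\tens M$ and $M$ is a retract of $P^\sharp$, as right $M$-modules. So $P^\sharp$ is faithfully flat.

Conversely, assume (i) and let $s$ be any strong connection. As above, $s$ makes $P$ left flat, so Lemma~\ref{counit} allows us to define
\[
\sigma^s_N=(\id\tens_Ms)\,\bar\kappa_N^{-1}:N\to N^B\tens P .
\]
This is a colinear section of $\kappa_N$. It is natural in $N$, compatible with $Z\tens(\ )$, and $\sigma^s_P=s$. Hence $\lambda(h)=\sigma^s_{B\tens P}(h\tens1)$ is a lift, and it is colinear. Let $e:P^\sharp\to M$ be $\eps\tens\id$ followed by the given retraction. Then $\cdot\circ(e\tens\id)\circ\lambda$ is a total integral. This proves (ii).

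Finally, take this $\lambda$ together with an arbitrary total integral $\Phi$. Naturality of $\sigma^s$ along $q_N$ gives $t_N=\sigma^s_Nq_N(\rho\tens\eta_P)=\sigma^s_N$. As $t_N$ is now colinear, $\sigma_N=r\rho\, t_N=t_N$. Thus $s=s_{\Phi,\lambda}$.
\end{proof}

The use of injectivity of Hopf modules to make a linear section colinear comes from \cite{SchS,SS}, where the entwining is bijective. It is the passage through $q_N$ which allows us to dispense with $S^{-1}$.

The retraction in (i) is automatic when $\CC$ is semisimple, but cannot be omitted in general. Let $\CC$ be the rational representations of the additive group in characteristic $0$. Take $B=k[t]$ with $t$ primitive and trivial action, and $P=k[y]$ with the translation action and $\rho(y)=y\tens1+1\tens t$. This is a principal bundle over $M=k$ with strong connection $s(p)=1\tens p$. It has no total integral, since every morphism $B\to P$ in $\CC$ has constant values.

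\begin{example}
Let $\Phi$ be convolution-invertible, $u(h)=h_1\tens\Phi^{-1}(h_2)$, and $A$ a gauge field as in (\ref{triv}). Then
\[
\lambda_A(h)=u(h_1)\,\big(\eps(h_2)1\tens1+A(h_2)\big)\,\Phi(h_3)
\]
is a lift, and $s_{\Phi,\lambda_A}$ is the connection (\ref{triv}).
\end{example}
\begin{proof}
The morphism $h\tens p\mapsto h_1\tens\Phi(h_2)p$ is an isomorphism $B\tens P\to|B|\tens P$ in $\CH$, and its inverse takes $h\tens1$ to $u(h)$. So $u$ has values in $P^\sharp$. It is a lift since the product vanishes on $\Omega^1M$. We find
\[
t_P(p)=p_0\Phi^{-1}(p_1)\big(\eps(p_2)1\tens1+A(p_2)\big)\Phi(p_3),
\]
where $p_0\Phi^{-1}(p_1)$ lies in $M$. This is colinear and therefore equals $\sigma_P(p)$. It is $p\tens1+p_0\,\omega(p_1)$ for $\omega$ as in (\ref{triv}).
\end{proof}

\section{Faithfully Flat Bundles}

We call $\CC$ {\em semisimple} if it is a Grothendieck category, its tensor product preserves direct sums, its unit object is simple, and every object is a direct sum of simple objects which have duals. Examples are vector spaces, $\Z_n$-graded vector spaces with the anyonic braiding, and comodules over a cosemisimple dual quasitriangular Hopf algebra. An object is {\em finite} if it has finite length.

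In such a category, every comodule $X$ is the union of its finite subcomodules. Indeed, a finite subobject $V$ has $\rho(V)\subseteq V'\tens B$ for some finite $V'\subseteq X$, and $\rho^{-1}(V'\tens B)$ is a subcomodule between $V$ and $V'$. By Zorn's lemma, $P$ is therefore an injective comodule as soon as $\Hom^B(\ ,P)$ is exact on finite comodules. It then has a total integral, obtained by extending $\eta_P$ along $\eta$.

\begin{theorem}\label{flat}
Let $\CC$ be semisimple and $P$ a principal bundle. Consider the conditions

(a) $P$ is right faithfully flat;

(b) $P$ has a strong connection;

(c) $P$ is left flat and has a total integral;

(d) $P$ is left faithfully flat.

\noindent Then (a)$\Rightarrow$(b)$\Leftrightarrow$(c)$\Rightarrow$(d). If $S$ is invertible, all four are equivalent. In that case a comodule algebra is a principal bundle with these properties if and only if it has a total integral and $\tilde\chi$ is an epimorphism.
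\end{theorem}
\begin{proof}
All monomorphisms and epimorphisms in $\CC$ split. So (b) implies (c) and (d) by Theorem~\ref{main}. If (c) holds, then $\chi^\sharp$ is an epimorphism by Lemma~\ref{counit}. Hence there is a lift, and (b) follows.

Assume (a). We first find a lift. For a trivial comodule $Z$, the isomorphism $\Psi_{B,Z}^{-1}:Z\tens B\to B\tens Z$ is colinear. Using it with $Z=M$, we make $N=B\tens P$ a left $M$-module in $\CH$. Using it with $Z=|P|$, and then applying $\chi$, we obtain isomorphisms in $\CH$
\[
|P|\tens_MN\cong B\tens(|P|\tens_MP)\cong B\tens R(P).
\]
By right flatness, $|P|\tens_M(\ )$ commutes with taking invariants. So $\id_P\tens_M\bar\kappa_N=\bar\kappa_{|P|\tens_MN}$, which is invertible by Lemma~\ref{counit}. By faithfulness $\bar\kappa_N$ is invertible. Hence $\chi^\sharp$ is an epimorphism and there is a lift.

Next we find a total integral, by the classical argument (see \cite{Schn,SchS} for vector spaces). For a finite comodule $V$ and a comodule $X$, let $[V,X]$ be the equaliser of the two morphisms $X\tens V^*\to X\tens B\tens V^*$ induced by the coactions of $X$ and $V$. It is characterised by $\Hom_\CC(Z,[V,X])=\Hom^B(Z\tens V,X)$. For $X=P$ both morphisms are left $M$-linear. So right flatness gives, naturally in $V$,
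\[
P\tens_M[V,P]\cong[V,|P|\tens_MP]\cong[V,|P|\tens B]\cong P\tens V^* .
\]
The right hand side is exact in $V$. By faithfulness so is $[V,P]$, and by semisimplicity so is $\Hom^B(V,P)$. Thus $P$ has a total integral, and Theorem~\ref{main} gives (b).

Now let $S$ be invertible. Then (b) implies (a) by Theorem~\ref{main} and Lemma~\ref{inv}. Assume (d). By Lemma~\ref{counit} and faithful flatness, $N\mapsto N^B$ is exact on $\CH$. As $S$ is invertible, finite comodules have duals on both sides. So each finite $V$ has a dual comodule $W$, depending exactly on $V$, for which $\Hom^B(V,P)$ is the set of morphisms from the unit object to $(W\tens P)^B$. This is exact in $V$, so (c) holds. The last assertion follows from Theorem~\ref{main} and Lemma~\ref{inv}. For vector spaces and invertible $S$, the theorem is \cite[Theorem~I]{Schn} together with \cite[Theorem~5.6]{SS}.
\end{proof}

In particular, (\ref{triv}) accounts for all strong connections on all bundles with the anyonic structure group of \cite[Section~5]{Ma}:

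\begin{corol}
Let $\CC$ be semisimple and $B=\bigoplus_{n\ge0}B_n$ a graded braided group with $B_0$ the unit object. A principal bundle has a strong connection if and only if it is trivial.
\end{corol}
\begin{proof}
A strong connection gives a total integral $\Phi$. The series $\sum_n(\eta\circ\eps-\Phi)^{*n}$ terminates on each graded component and is convolution inverse to $\Phi$. The converse is (\ref{triv}) with $A=0$.
\end{proof}

\section{Connections Without Faithful Flatness}

From now on $\CC$ is the category of vector spaces over an arbitrary field $k$, and we write $H$ for the structure group. We begin with an elementary observation. It shows that (b)$\Rightarrow$(a) holds for all $H$-bundles only when the antipode of $H$ is bijective.

\begin{example}
If the antipode of $H$ is not bijective, there is a trivial $H$-bundle which is not right flat.
\end{example}
\begin{proof}
Let $M=k\oplus X$ with $X^2=0$, where $X$ is a copy of the left regular $H$-module. This is an $H$-module algebra, and the cross product $P=H\oplus(X\tens H)$ is a trivial bundle over $M$. On the right, $x\in X$ kills $X\tens H$ and sends $h$ to $h_1x\tens h_2$.

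Suppose $P$ is right flat. Then it is free, since $M$ is local with nilpotent radical. So $PX$ is the annihilator of $X$ in $P$, whence $PX=X\tens H$, and $(P/PX)\tens X\to PX$ is bijective. Thus $h\tens x\mapsto h_1x\tens h_2$ is bijective on $H\tens H$. This means that $H^{\rm cop}$ has an antipode, i.e.\ that $S$ is bijective.
\end{proof}

Next we show that the word `strong' cannot be dropped from (b). Let $H$ be Pareigis' Hopf algebra \cite{Par}, generated by an invertible grouplike $g$ and an element $x$ with
\[
x^2=0,\qquad xg=-gx,\qquad \Delta x=x\tens1+g\tens x,\qquad Sx=-g^{-1}x .
\]
Here $S^4=\id$. Comodules are cochain complexes, with $\rho(v)=v\tens g^n+\partial v\tens xg^n$ in degree $n$, and comodule algebras are differential graded algebras.

\begin{propos}
Every principal bundle over this $H$ has a connection. There is one which is projective over its base on both sides and has no strong connection.
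\end{propos}
\begin{proof}
The adjoint coaction $\Ad(h)=h_2\tens(Sh_1)h_3$ is
\[
\Ad(g^n)=g^n\tens1,\qquad \Ad(xg^n)=xg^n\tens g^{-1}+(-1)^{n+1}(g^{n+1}-g^n)\tens xg^{-1}.
\]
The elements $xg^n$ and $g^{n+1}-g^n$ form a basis of $\ker\eps$. So $\ker\eps$ is a direct sum of contractible two-term complexes, hence a projective comodule. For a principal bundle, $\tilde\chi:\Omega^1P\to P\tens\ker\eps$ is a surjection of comodules. We can therefore lift $h\mapsto1\tens h$ through it, and this defines a connection.

For the example we use a graded analogue of the matrix example in \cite{KT}. Let $P=M_3(k)[z,z^{-1}]$, with $z$ central of degree $1$, and let $\partial$ be the graded commutator with $E_{12}z$. The base $M$ is the commutant of $E_{12}$ in $M_3(k)$. It is spanned by $e=E_{11}+E_{22}$ and $E_{12},E_{13},E_{32},E_{33}$. Let $V=k^3$. Taking the second column gives $Me\cong V$, and taking the first row gives $eM\cong V^*$. So $M_3(k)=V\tens V^*$, and with it $P$, is projective over $M$ on both sides.

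We have
\[
\chi(Az^a\tens A'z^b)=AA'z^{a+b}\tens g^b+A\big(E_{12}A'-(-1)^bA'E_{12}\big)z^{a+b+1}\tens xg^b .
\]
Hence $\chi$ is bijective provided $A\tens A'\mapsto(AA',AE_{12}A')$ is bijective on $M_3(k)\tens_MM_3(k)$. This map is $\id_V\tens\beta\tens\id_{V^*}$, where $\beta:V^*\tens_MV\to k^2$ sends $\phi\tens v$ to $(\phi(v),\phi(E_{12}v))$. Now $\beta$ is onto and $V^*\tens_MV\cong eMe$ has dimension $2$. So $P$ is a principal bundle.

A total integral would give $\partial\Phi(xg^{-1})=1$. But every coboundary in $P$ has $(3,3)$ entry zero. By Theorem~\ref{flat} there is no strong connection.
\end{proof}

\section{Example: A Left Faithfully Flat Bundle With No Strong Connection}

It remains to show that (d) does not imply (b).

\begin{theorem}\label{counter}
Over any field there is a left faithfully flat Hopf--Galois extension with no total integral. It has no strong connection and is not right faithfully flat.
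\end{theorem}

The second sentence follows from the first by Theorem~\ref{flat}. We take for $H$ Takeuchi's free Hopf algebra on the $2\times2$ matrix coalgebra \cite{Tak}. It has generators $u^i_{ab}$, for $i\ge0$ and $a,b\in\{1,2\}$, with $\Delta u^i_{ab}=\sum_cu^i_{ac}\tens u^i_{cb}$ and $Su^i_{ab}=u^{i+1}_{ba}$. The relations are
\[
{\rm (R1)}\quad\sum_cu^i_{ac}u^{i+1}_{bc}=\delta_{ab},\qquad\qquad {\rm (R2)}\quad\sum_cu^{i+1}_{ca}u^i_{cb}=\delta_{ab}.
\]
Let $U_i$ be the comodule with basis $e_1,e_2$ and $\rho(e_b)=\sum_ae_a\tens u^i_{ab}$. For a word $w=i_1\cdots i_\ell$ of length $|w|=\ell$, put $U_w=U_{i_1}\tens\cdots\tens U_{i_\ell}$. Its basis vectors $e_\bb$ are labelled by index sequences $\bb\in\{1,2\}^\ell$. The relations say that the {\em cups} and {\em caps}
\[
\cup_i:k\to U_i\tens U_{i+1},\quad1\mapsto\sum_ce_c\tens e_c,\qquad\quad
\cap_i:U_{i+1}\tens U_i\to k,\quad e_a\tens e_b\mapsto\delta_{ab}
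\]
are colinear. They obey the usual zigzag identities.

We let $P$ be the algebra generated by the $u^i_{ab}$ with $i\ge1$ only, subject to (R1) and (R2), and by further elements $f_b$ and $g_{cde}$ with indices in $\{1,2\}$, subject to
\[
{\rm (R3)}\quad f_b\,g_{cde}=\delta_{cd}\,\delta_{be}.
\]
The coaction makes the $u^i_{ab}$ (for fixed $i,a$), the $f_b$ and the $g_{cde}$ the standard bases of copies of $U_i$, $U_1$ and $U_{100}$ respectively. The right hand side of (R3) is a pair of nested caps on $U_{1100}$. So all relations are colinear and $P$ is a comodule algebra.

We need bases. Put $\tau_i=1$ for $i$ even and $\tau_i=2$ for $i$ odd. At a position carrying the letter $i$, we regard $\tau_i$ as the larger index. This orders the $f_b$ and, lexicographically, the $g_{cde}$. We order the $u^i_{ab}$ first by $i$, then by $a$ with $\tau_{i-1}$ larger, then by $b$ with $\tau_i$ larger. We put the $f$'s before the $g$'s and these before the $u$'s, and order monomials by length and then lexicographically.

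\begin{lemma}\label{basis}
Each of $H$ and $P$ has as a basis the monomials in its generators which contain no factor
\[
u^i_{a\tau_i}u^{i+1}_{b\tau_i},\qquad u^{i+1}_{\tau_ia}u^i_{\tau_ib},\qquad f_b\,g_{cde}.
\]
\end{lemma}
\begin{proof}
These are the leading monomials of the relations. Since $\tau_i\ne\tau_{i+1}$, their only overlaps are the leading monomials of
\[
\sum_{c,d}u^i_{ac}u^{i+1}_{dc}u^i_{db}\qquad\mbox{and}\qquad\sum_{c,d}u^{i+1}_{ca}u^i_{cd}u^{i+1}_{bd}.
\]
Either relation turns the first sum into $u^i_{ab}$ and the second into $u^{i+1}_{ba}$. So the overlaps are resolvable relative to the order, and the diamond lemma \cite{Ber} applies. For $H$ this is a variant of the bases in \cite{Nic,Chi}.
\end{proof}

Let $H_\ell$ be the span of the monomials of length at most $\ell$. Let $Q_w$ be the quotient of $U_w$ by the images of all cups at adjacent positions, and $K_w\subseteq U_w$ the joint kernel of all caps at adjacent positions. An index sequence is {\em reduced} for $w$ if no adjacent letters $i,i+1$ both have index $\tau_i$. The {\em coefficient} of a functional $\phi$ and a vector $x$ of a comodule is $\phi(x_0)x_1\in H$. The next lemma is in the spirit of the quasi-hereditary filtrations of \cite{RV}.

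\begin{lemma}\label{coef}
(1) Taking coefficients gives an isomorphism $\bigoplus_{|w|=\ell}K_w^*\tens Q_w\to H_\ell/H_{\ell-1}$, and the $e_\bb$ with $\bb$ reduced form a basis of $Q_w$.

(2) Let $|w|\ge2$. A colinear map $U_{01}\to Q_w$ is zero if $w\ne01$, and is a multiple of the projection if $w=01$. A colinear map from $U_{01}$ to a comodule with coefficients in $H_1$ is zero.
\end{lemma}
\begin{proof}
(1) If $x$ is in the image of a cup, or $\phi$ factors through a cap, then their coefficient lies in $H_{\ell-2}$. So the map is well defined. The $e_\bb$ with $\bb$ reduced span $Q_w$. Likewise $K_w^*$ is spanned by the dual vectors $e^\ba$ in which no adjacent letters $i+1,i$ both have index $\tau_i$. The products $e^\ba\tens e_\bb$ of these map bijectively to the basis monomials of length $\ell$, so they are independent. The alternating vector $y=e_1\tens e_2\tens e_1\tens\cdots$ lies in $K_w$, so $K_w\neq 0$ and both claims follow.

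(2) The vector $y$ is also reduced, so we can choose $\phi\in Q_w^*$ with $\phi(y)=1$. Let $\gamma:U_{01}\to Q_w$ be colinear and $x\in U_{01}$, with image $\bar x\in Q_{01}$. The coefficients of $(\phi,\gamma x)$ and of $(\phi\gamma,x)$ agree. Modulo $H_{|w|-1}$, the first is $\phi|_{K_w}\tens\gamma x$. The second is zero if $|w|>2$, and is $\phi\gamma\tens\bar x$ in the summand $01$ if $|w|=2$. Hence $\gamma x=0$ if $w\ne01$, and $\gamma x=\phi\gamma(y)\,\bar x$ if $w=01$.

If instead the target of $\gamma$ has coefficients in $H_1$, then $\phi\gamma\tens\bar x=0$ for all $\phi$ and $x$. As $K_{01}=U_{01}$ and $Q_{01}\ne0$, this gives $\gamma=0$.
\end{proof}

\begin{propos}\label{lff}
$P$ is a left faithfully flat principal bundle.
\end{propos}
\begin{proof}
We show that $P$ is a projective generator of $\CH$. Let $H'=S(H)$, the Hopf subalgebra generated by the $u^i_{ab}$ with $i\ge1$. By Lemma~\ref{basis}, sending generators to generators defines a map of comodule algebras $j:H'\to P$. For $N\in\CH$, the map $n\mapsto n_0\,j(Sn_1)$ is a natural projection onto $N^H=\Hom_\CH(P,N)$. So $P$ is projective in $\CH$.

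Let $\CG$ be the class of finite-dimensional comodules $V$ for which $V\tens P$ is a quotient in $\CH$ of a finite sum of copies of $P$. It is closed under sums, quotients and tensor products. Since $P$ is projective, it is also closed under extensions. If $V$ has coefficients in $H'$, then $v\tens p\mapsto v_0\tens j(v_1)p$ is an isomorphism $V\tens P\cong|V|\tens P$. So $V\in\CG$, and $V\tens P$ is projective. Also $U_0\in\CG$. Indeed, $\sum_be_b\tens f_b\in U_0\tens P$ is invariant, and it generates $U_0\tens P$ because its product with $g_{11a}$ is $e_a\tens1$.

Next, every $K_w$ lies in $\CG$. No cap has $0$ as its left letter. So $K_w$ is the tensor product of the corresponding spaces for the pieces obtained by cutting $w$ after each $0$. We need only consider a piece $w'0$ with all letters of $w'$ positive. Then $K_{w'0}$ is either $K_{w'}\tens U_0$ or the kernel of the last cap on $K_{w'}\tens U_0$. In the second case the image $I$ of that cap has coefficients in $H'$, so $I\tens P$ is projective. Hence $K_{w'0}\tens P$ is a direct summand of $K_{w'}\tens U_0\tens P$, and $K_{w'0}\in\CG$.

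Now let $V$ be a finite-dimensional comodule with coefficients in $H_\ell$. We show that $V\in\CG$ by induction on $\ell$, the case $\ell=0$ being clear. For $|w|=\ell$, $x\in K_w$ and $\phi\in Q_w^*$, Lemma~\ref{coef}(1) gives a functional $\alpha_{x,\phi}=x\tens\phi$ on $H_\ell$, which vanishes on $H_{\ell-1}$ and on the other summands. For fixed $v\in V$ and $\phi$, the map
\[
K_w\to V,\qquad x\mapsto v_0\,\alpha_{x,\phi}(v_1)
\]
is colinear. This is because $h_1\alpha_{x,\phi}(h_2)=x_1\alpha_{x_0,\phi}(h)$ for $h\in H_\ell$, as one sees on monomials from the matrix form of $\Delta$. The sum $V'$ of the images of all these maps lies in $\CG$, and $V/V'$ has coefficients in $H_{\ell-1}$. So $V\in\CG$.

Every Hopf module is a quotient of a sum of objects $V\tens P$ with $V$ finite-dimensional. Thus $P$ is a projective generator, and $\Hom_\CH(P,\ )=(\ )^H$ preserves direct sums. By the Gabriel--Mitchell theorem, $(\ )^H$ is an equivalence from $\CH$ to right $M$-modules. So its left adjoint $(\ )\tens_MP$ is exact and faithful, and the counit $\bar\kappa$ is invertible. In particular $\chi$ is invertible.
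\end{proof}

To exclude a total integral, we describe the colinear maps $U_{01}\to P$ by diagrams. We group the generators of $P$ into {\em blocks} $u^i_a$, $f$ and $g$, which carry the words $i$, $1$ and $100$. A string $m$ of blocks has a word $w(m)$ and a colinear multiplication map $\mu_m:U_{w(m)}\to P$.

A {\em cup diagram} $C$ on a word $w$ is a non-crossing pairing of some of its positions, such that each pair carries letters $i,i+1$ in this order and encloses no unpaired position. The unpaired letters form the {\em through word} $v(C)$, and $C$ defines a composite of cups $U_{v(C)}\to U_w$. For $C$ on $w(m)$ we put
\[
\langle m,C\rangle=\mu_m\circ C:U_{v(C)}\to P .
\]
A {\em bubble} is a cup joining two adjacent $u$-blocks. We call $\langle m,C\rangle$ {\em standard} if $C$ has no bubble and $m$ has no factor $fg$ or $u^{i+1}_{\tau_i}u^i_{\tau_i}$. Let $P_\ell$ be the sum of the images of the standard maps with $|v(C)|\le\ell$.

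\begin{lemma}\label{std}
(1) The elements $\langle m,C\rangle(e_\bb)$, with $\langle m,C\rangle$ standard and $\bb$ reduced for $v(C)$, form a basis of $P$.

(2) The standard maps with $|v(C)|=\ell$ induce an isomorphism of comodules $\bigoplus Q_{v(C)}\to P_\ell/P_{\ell-1}$.
\end{lemma}
\begin{proof}
(1) A monomial in the generators consists of a string $m$ and an index sequence $\ba$ for $w(m)$. In $\ba$, cancel repeatedly any adjacent letters $i,i+1$ which both have index $\tau_i$. Two such pairs never overlap, since $\tau_i\ne\tau_{i+1}$, so the outcome does not depend on the order of cancellation. It is a cup diagram $C$ together with a reduced sequence $\bb$ for $v(C)$. This is a bijection: we recover $\ba$ by putting $\tau_i$ at both ends of each cup $\cup_i$.

Under this bijection, the basis monomials of Lemma~\ref{basis} correspond exactly to the standard $\langle m,C\rangle$ with $\bb$ reduced. Moreover $C(e_\bb)$ is $e_\ba$ plus lexicographically smaller terms. So the proposed basis is unitriangular with respect to that of Lemma~\ref{basis}.

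(2) We first note that a cup diagram followed by a cap equals at most one cap followed by a cup diagram. Indeed, the capped positions carry $i+1,i$ and so are not paired with each other. If both are unpaired, the cap slides through to the through word. Otherwise a zigzag identity removes it.

We claim that every $\langle m,C\rangle$ with $|v(C)|\le\ell$, standard or not, has image in $P_\ell$. We use induction on $m$, ordered by the number of blocks and then lexicographically. A bubble is removed, together with its two blocks, by (R1). A factor $fg$ is replaced by two caps using (R3). A factor $u^{i+1}_{\tau_i}u^i_{\tau_i}$ is replaced, using (R2), by a cap minus the smaller factor $u^{i+1}_cu^i_c$ with $c\ne\tau_i$. By the preceding paragraph, none of these steps lengthens the through word. This proves the claim.

In particular, a standard map with $|v(C)|=\ell$ sends the image of any cup into $P_{\ell-2}$. So the map in (2) is well defined, and it is onto by definition. By induction and Lemma~\ref{coef}(1), $P_\ell$ is spanned by the elements in (1) with $|v(C)|\le\ell$. Their independence shows that the map is injective.
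\end{proof}

\begin{propos}\label{noint}
$P$ has no total integral.
\end{propos}
\begin{proof}
Let $\gamma:U_{01}\to P$ be colinear. Its image lies in some $P_\ell$. By Lemmas~\ref{std}(2) and~\ref{coef}(2), we can lower $\ell$ to $2$. By the same lemmas, after subtracting a linear combination of standard maps with through word $01$, the remainder has image in $P_1$. This has coefficients in $H_1$, so the remainder is zero. Thus $\gamma$ is a linear combination of standard maps $\langle m,C\rangle$ with $v(C)=01$.

For each of these, $\langle m,C\rangle\circ\cup_0=\langle m,C'\rangle$, where $C'$ joins the two unpaired positions of $C$. The letter $0$ occurs only in $g$-blocks, so the new cup is not a bubble and $m$ is not empty. Hence $\langle m,C'\rangle(1)$ is one of the basis elements in Lemma~\ref{std}(1), and it is not the basis element $1$. It follows that $\gamma(\cup_0(1))\ne1$ for every colinear $\gamma$.

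Suppose that $\Phi$ is a total integral, and choose a functional $\phi$ on $U_{01}$ with $\phi(\cup_0(1))=1$. Then $\gamma(x)=\Phi(\phi(x_0)x_1)$ is colinear and $\gamma(\cup_0(1))=\Phi(1)=1$. This is a contradiction.
\end{proof}

Propositions~\ref{lff} and~\ref{noint} prove Theorem~\ref{counter}. So for a general antipode, the existence of a strong connection lies strictly between right and left faithful flatness.

\end{document}
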